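\documentclass[11pt]{article}

\usepackage{mathtools, amssymb, amsmath, amsfonts, amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spn}{span}
\newcommand\defeq{\ensuremath{\stackrel{\rm def}{=}}}
\newcommand{\ind}[1]{^{(#1)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title{Linear batch codes of redundancy $n^{2/5}$\\ and the role of systematic encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wootters proved that a systematic linear $k$-batch code of length $N$ has redundancy $\Omega(\sqrt{Nk})$. We show that without systematic encoding this bound fails by a fixed power of $N$, even when $k$ is polynomially large. Over every field of odd characteristic, we construct linear $k$-batch codes that encode $n$ symbols with redundancy $(k\log n)^{O(1)}n^{2/5}$. In the other direction, every linear $k$-batch code in characteristic $p$, with $k\ge3$, has redundancy $\Omega(k^{1-1/p}N^{1/p})$. Thus the bound of Li and Wootters holds for all linear codes in characteristic two. We also show that $1/p$ is the exact redundancy exponent of linear PIR codes in characteristic $p$, for every fixed $k\ge3$. Our batch codes start from overlapping planes in three-dimensional space and use two extra dimensions to remove the overlaps.
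\end{abstract}

\section{Introduction}

This paper asks how much of the known lower bound for linear \emph{batch codes} is due to linearity, and how much to systematic encoding.

A batch code stores $n$ symbols on $N$ servers so that any $k$ users can each obtain a symbol of their choice, with no server contacted twice. Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS04} introduced these codes for load balancing and private information retrieval. The price of serving many users is measured by the \emph{redundancy} $N-n$.

\begin{definition}\label{def:batch}
Let $\F$ be a finite field. A linear map $C:\F^n\to\F^N$ is a \emph{linear $k$-batch code} if, for all $i_1,\dots,i_k\in[n]$, not necessarily distinct, there are vectors $a_1,\dots,a_k\in\F^N$ with pairwise disjoint supports such that $\langle a_j,C(x)\rangle=x_{i_j}$ for all $x\in\F^n$ and $j\in[k]$. It is a \emph{linear $k$-PIR code} if this holds whenever $i_1=\dots=i_k$. It is \emph{systematic} if $C(x)_i=x_i$ for all $i\in[n]$.
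\end{definition}

\begin{remark}[The encoding matters]
These are the linear primitive multiset batch codes of \cite{IKOS04}. Up to reordering coordinates, every subspace of $\F^N$ has a systematic encoding. However, changing the encoding changes the linear functionals that users may request, so it need not preserve the batch property.
\end{remark}

Rao and Vardy \cite{RV16} and Wootters \cite{Woo16} showed that three requests already force redundancy $\Omega(\sqrt n)$, for binary linear codes and for systematic linear codes respectively. Li and Wootters \cite{LW21} strengthened the latter result: a systematic linear $k$-batch code with $k\ge3$ has redundancy $\Omega(\sqrt{Nk})$, over any field. For $k=n^\varepsilon$, the redundancy exponent of such a code is therefore at least $(1+\varepsilon)/2$.

One might expect this exponent to be valid for all linear codes. Our main result shows that it is not.

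\begin{theorem}\label{thm:main}
Let $\F$ have odd characteristic. For all $n\ge2$ and $k\ge3$, there is a linear $k$-batch code over $\F$ that encodes $n$ symbols with redundancy
\[
O\big(k^{27}\,n^{2/5}\log^9 n\big),
\]
where the implied constant is absolute. In particular, for large $n$ and all $3\le k\le n^{1/300}$, the redundancy is at most $n^{-1/100}\sqrt{Nk}$.
\end{theorem}

The exponent $2/5$ does not depend on $k$, which is why the saving persists for polynomially many requests. The restriction on the characteristic is necessary, as the following lower bound for arbitrary encodings shows.

\begin{theorem}\label{thm:lower}
Let $\F$ have characteristic $p$, let $k\ge3$, and let $t=\lfloor k/3\rfloor$. If $C:\F^n\to\F^N$ is a linear $k$-batch code with redundancy $r$, then
\[
\binom{r+pt-1}{pt}\ge\binom{n+t-1}{t}
\qquad\text{and}\qquad
r\ge\frac1{14}\,k^{1-1/p}N^{1/p}.
\]
In particular, in characteristic two every linear $k$-batch code has redundancy $\Omega(\sqrt{Nk})$.
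\end{theorem}

For $t=1$, the proof of Theorem~\ref{thm:lower} uses only the PIR property. For PIR codes its exponent is the right one in every characteristic.

\begin{theorem}\label{thm:pir}
Fix a prime $p$ and $k\ge3$. Over a field of characteristic $p$, the minimum redundancy of a linear $k$-PIR code encoding $n$ symbols is $\Theta_{p,k}(n^{1/p})$.
\end{theorem}

Table~\ref{tab:main} summarizes these results. We do not determine the exponent for batch codes in odd characteristic $p$: for fixed $k$, we place it between $1/p$ and $2/5$. By Theorem~\ref{thm:pir}, a proof of a larger exponent than $1/p$ must use batches that contain different symbols. We have not optimized the power of $k$ in Theorem~\ref{thm:main}, and we do not know whether the $\sqrt{Nk}$ bound fails in odd characteristic at $k=n^\varepsilon$ for every $\varepsilon<1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
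\begin{tabular}{l|c|c}
 & characteristic $2$ & odd characteristic $p$\\ \hline
Batch codes, lower bound & $\Omega(\sqrt{nk})$ & $\Omega(k^{1-1/p}n^{1/p})$\\
Batch codes, upper bound & $\tilde O(k^{3/2}n^{1/2})$ \cite{PV19} & $\tilde O(k^{27}n^{2/5})$\\
PIR codes, fixed $k$ & $\Theta(n^{1/2})$ & $\Theta(n^{1/p})$
\end{tabular}
\caption{Redundancy of linear codes with arbitrary encodings, for $3\le k\le n^{1/300}$. The bottom left entry was known for binary codes \cite{FVY15,RV16}.}
\label{tab:main}
\end{table}

\subsection{Related work}

\paragraph{Prior lower bounds.}
The proof in \cite{LW21} bounds the dimension of a tensor power of the dual code. Alrabiah and Guruswami \cite{AG21} recast it as a statement about linear independence of products of linear forms. Kong and Elishco \cite{KE23} extended that version to batches with few distinct symbols. All three assume systematic encoding. Rao and Vardy \cite{RV16} do not, but they use the identity $a^2=a$ in $\F_2$, and their bound does not grow with $k$. Our proof of Theorem~\ref{thm:lower} combines the polynomials of \cite{AG21} with the coordinatewise products of \cite{RV16}, using the Frobenius map in place of $a^2=a$.

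\paragraph{Prior constructions of batch codes.}
The following upper bounds on the redundancy are the most relevant here; see \cite{AY19,HPPVY21} for others.
\begin{itemize}
\item $O(\sqrt n\log n)$ for fixed $k$ \cite{VY16}.
\item $\tilde O(k^{3/2}\sqrt n)$ for $k=n^\varepsilon$ with $\varepsilon<1/3$ \cite{PV19}.
\item $O(n^{\delta})$ for some $\delta=\delta(\varepsilon)<1$, for $k=n^\varepsilon$ with $\varepsilon<1$ \cite{HPPV20}.
\end{itemize}
We borrow two standard devices from this literature. One is to place the recovery sets of different users on different lines through a point, as in \cite{AY19,PV19}. The other is to separate distinct requests by a small family of partitions; compare \cite{VY16,KE23}.

\paragraph{Other notions of locality.}
PIR codes were introduced by Fazeli, Vardy and Yaakobi \cite{FVY15}, who achieved redundancy $O(\sqrt n)$ for fixed $k$. This is optimal for linear codes that are binary or systematic \cite{RV16,Woo16}. Theorem~\ref{thm:pir} shows what happens when both assumptions are dropped. For codes with disjoint repair groups, the requests are for codeword symbols, so the encoding plays no role and the bound of \cite{Woo16} holds over every field.

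\subsection{Preliminaries}

\paragraph{Basic notation.}
We write $[N]=\{1,\dots,N\}$, and logarithms are in base two. For a finite set $X$, we treat vectors in $\F^X$ as functions on $X$. A tuple of functions is \emph{disjoint} if at each point at most one of them is nonzero. Tuples are added componentwise.

\paragraph{Dual codes.}
We specify a code by giving its parity checks and the functionals that are to become information symbols.

\begin{lemma}\label{lem:dual}
Let $V$ be a subspace of $\F^X$ and let $\mathcal U\subseteq\F^X$. Suppose that for all $u_1,\dots,u_k\in\mathcal U$, not necessarily distinct, there are $v_1,\dots,v_k\in V$ such that $(u_j-v_j)_{j\in[k]}$ is disjoint. Then for every $1\le n\le\dim\spn\mathcal U-\dim V$, there is a linear $k$-batch code encoding $n$ symbols with redundancy $\dim V$. If the hypothesis is assumed only when $u_1=\dots=u_k$, the same conclusion holds for $k$-PIR codes.
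\end{lemma}
\begin{proof}
Let $r=\dim V$, and choose $u\ind1,\dots,u\ind n\in\mathcal U$ linearly independent modulo $V$. The matrix whose rows are these vectors, followed by a basis of $V$, has rank $n+r$. Keep a set $X'$ of $n+r$ columns that form an invertible matrix $T$, and define $C(x)=T^{-1}(x,0)$. Then $\langle (u\ind i-v)|_{X'},C(x)\rangle=x_i$ for every $v\in V$. Disjoint tuples remain disjoint when restricted to $X'$.
\end{proof}

\paragraph{Subspaces and their indicators.}
Our codeword positions are matrices with $M$ columns over an auxiliary field $\K$ of order $q$, which is unrelated to $\F$. A \emph{line} or \emph{plane} is a linear subspace of dimension one or two. For a subspace $S\le\K^d$, let $\overline S$ be the space of $d\times M$ matrices all of whose columns lie in $S$, and let $\mathbf 1_S:\K^{d\times M}\to\F$ be the indicator function of $\overline S$. Thus $\mathbf 1_0$ is the indicator of the zero matrix, and
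\[
\mathbf 1_S\cdot\mathbf 1_{S'}=\mathbf 1_{S\cap S'}.
\]
A nonzero matrix $z$ belongs to $\overline L$ for at most one line $L$. If it does, we say that $z$ is \emph{on} $L$, and then $\mathbf 1_S(z)=1$ exactly when $L\le S$.

The space $\K^3$ has $q^2+q+1$ lines and equally many planes. Each plane contains $q+1$ lines, and each line lies in $q+1$ planes. For $\alpha\in\K$, we call the kernel of the row vector $(1,\alpha,\alpha^2)$ a \emph{Vandermonde plane}. Any three distinct Vandermonde planes have intersection $0$.

\section{Proof of the main theorem}

\subsection{Sketch of the proof}

Think of the positions as the points $(y,z)$ of a five-dimensional grid of side $n^{1/5}$, where $y$ has two coordinates and $z$ has three. The parity checks are three-dimensional flats. There are $n^{2/5}$ such flats in each direction, which accounts for the redundancy. We call the set of positions with a given $y$ a \emph{layer}.

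After hashing, we may assume that all the difficult requests concern the origin. In the central layer $y=0$, each user takes two planes through the origin. Planes of different users collide along lines. We assign each such line to one of its two users, who cancels it with a check of the form $\K^2\times(\text{line})$. This clears the central layer, but it leaves a copy of the line in every other layer, as an obstacle for the other users.

It remains to extend the planes to checks of the form $(\text{line})\times(\text{plane})$. Checks built on different lines of $\K^2$ meet only in the central layer, so we can treat the obstacles a few at a time. The key step is that a plane of user $i$ can pass through \emph{two} obstacles of user $j$, provided they have opposite signs: user $j$ removes both with a difference of two planes, and that difference vanishes at the origin.

All collisions have the same sign, and this is where the encoding helps. We define an information symbol to be twice a codeword symbol, plus the sums over many planes through it. We place obstacles of the opposite sign inside one of these planes, chosen so that it is not needed by a request for any other symbol. Two planes per user let us divide the collisions evenly between any two users. They are also the source of the factor two, which we must be able to invert.

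\subsection{Full proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be a power of two with $3k^3\log n\le q\le 6k^3\log n$, and let $M$ be the least positive integer with $q^{5M}\ge3n$. Then $M\le\log n$, so $q\ge3k^3M$. The set of positions is
\[
X\defeq\K^{2\times M}\times\K^{3\times M}=\K^{5\times M}.
\]
Fix distinct lines $L_1,\dots,L_{2k^2}\le\K^2$. Fix distinct Vandermonde planes $F_1,\dots,F_{2k+1}\le\K^3$, and write $F_s=\ker\lambda_s$ for a row vector $\lambda_s$.

\paragraph{Information symbols and parity checks.}
Define functions on $\K^{3\times M}$ by
\[
w\defeq\sum_{s=1}^{2k+1}\mathbf 1_{F_s},\qquad u\defeq 2\cdot\mathbf 1_0+w.
\]
For $(b,a)\in X$, let $u_{b,a}(y,z)\defeq\mathbf 1_0(y-b)\,u(z-a)$, and let $\mathcal U$ be the set of these functions.

For $\gamma\in\K$, let $h_\gamma$ be the column vector $(1,\gamma,\dots,\gamma^{M-1})^{\mathsf T}$. A \emph{$\gamma$-cell} is a fiber of the map $X\to\K^5$ given by $(y,z)\mapsto(yh_\gamma,zh_\gamma)$. Call a subspace of $\K^2\times\K^3$ \emph{admissible} if it is $\K^2\times Y$ for a line $Y\le\K^3$, or $L_\ell\times P$ for some $\ell\in[2k^2]$ and a plane $P\le\K^3$. Admissible subspaces have dimension three. Let $V\le\F^X$ be spanned by the indicators of all sets $\Omega\cap\Lambda$, where $\Omega$ is a $\gamma$-cell for some $\gamma$, and $\Lambda$ is a coset of $\overline S$ for some admissible $S$.

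\begin{claim}\label{cl:dim}
We have $\dim V\le3k^2q^{2M+6}$ and $\dim\spn\mathcal U\ge2n$.
\end{claim}
\begin{proof}
There are $(2k^2+1)(q^2+q+1)\le3k^2q^2$ admissible subspaces $S$, and each $\overline S$ has $q^{2M}$ cosets. For each of the $q$ values of $\gamma$, multiplication by $h_\gamma$ sends a coset of $\overline S$ into a coset of $S$. So a coset of $\overline S$ meets at most $q^3$ of the $\gamma$-cells. This proves the first bound.

The $X\times X$ matrix with rows $u_{b,a}$ is twice the identity plus $2k+1$ further matrices. The rows of the $s$-th further matrix are indicators of cosets of $\overline{0\times F_s}$, so its rank is at most $q^{3M}$. Since $2\ne0$ in $\F$,
\[
\dim\spn\mathcal U\ge q^{5M}-(2k+1)q^{3M}\ge\tfrac23q^{5M}\ge2n.\qedhere
\]
\end{proof}

It remains to verify the hypothesis of Lemma~\ref{lem:dual}. We begin with requests that meet at the origin.

\paragraph{Requests at the origin.}
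Call a tuple $f=(f_1,\dots,f_k)$ of functions on $\K^{3\times M}$ \emph{central} if each $f_j$ is either $u$ or a sum of at most two of the functions $\mathbf 1_{F_s}$. The empty sum is allowed.

\begin{claim}\label{cl:moves}
For every central tuple $f$, there are $k$-tuples $\beta,g\ind1,\dots,g\ind m$ of functions on $\K^{3\times M}$, with $m\le2k^2$, such that:
\begin{enumerate}
\item[(a)] each $\beta_j$ is a linear combination of functions $\mathbf 1_Y$ with $Y$ a line, and each $g\ind\ell_j$ is a linear combination of functions $\mathbf 1_P$ with $P$ a plane;
\item[(b)] the tuple $\beta$ is disjoint, and so is $\beta+g\ind\ell$ for every $\ell\in[m]$;
\item[(c)] the tuple $f-\beta-\sum_{\ell=1}^m g\ind\ell$ is disjoint.
\end{enumerate}
\end{claim}
\begin{proof}
Let $J=\{j:f_j=u\}$. The functions $f_j$ with $j\notin J$ involve at most $2k$ of the planes $F_s$. Let $F$ be one of the planes $F_s$ that they do not involve.

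\emph{Step 1: marking lines.}
Choose Vandermonde planes $P_j^1,P_j^2$ for $j\in J$, distinct from each other and from the $F_s$. We call them the planes of user $j$. For distinct $i,j\in J$, the planes of $i$ meet the planes of $j$ in four lines. Name two of these $Y_{ij}^1,Y_{ij}^2$ and the other two $Y_{ji}^1,Y_{ji}^2$. We call these \emph{collision lines}; there are at most $2k^2$ in total. No line lies in three Vandermonde planes. Hence the collision lines are distinct, and $Y_{ij}^e$ lies in exactly one plane of $i$, exactly one plane of $j$, no plane of another user, and no $F_s$.

Next choose distinct lines $B_j^e\le F$, for $j\in J$ and $e\in\{1,2\}$, one at a time. We require $B_j^e$ to lie in no user's plane and in no $F_s\ne F$. We also require it to lie in no plane $Y_{ij}^e+Y$, where $i\in J\setminus\{j\}$ and $Y\ne Y_{ij}^e$ is a collision line. None of these planes equals $F$, so each rules out one line of $F$. Together with earlier choices, at most $2k^3+6k\le q$ lines are ruled out, so a choice exists. For distinct $i,j\in J$ and $e\in\{1,2\}$, define the plane
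\[
\Pi_{ij}^e\defeq Y_{ij}^e+B_j^e .
\]
Finally, choose distinct lines $D_j$, for $j\in J$, that lie in none of the planes $F_s$, $P_i^e$, $\Pi_{ii'}^e$. There are at most $2k^2+4k+1\le q-1$ such planes, so at least $q+2$ lines are available.

Call the lines $Y_{ij}^e$, $B_j^e$ and $D_j$ \emph{marked}, and say that they are \emph{owned} by $j$. The marked lines are all distinct. Moreover,
\begin{equation}\label{eq:pi}
\text{the only marked lines in $\Pi_{ij}^e$ are $Y_{ij}^e$ and $B_j^e$.}
\end{equation}
Indeed, the choice of $B_j^e$ excludes the other collision lines. The other lines $B_{j'}^{e'}$ are excluded because $\Pi_{ij}^e\cap F=B_j^e$. The lines $D_{j'}$ are excluded by construction.

\emph{Step 2: cancelling the collisions.}
For $j\notin J$, put $\beta_j=0$ and $d_j=f_j$. For $j\in J$, put
\begin{align*}
\beta_j&\defeq\mathbf 1_{B_j^1}+\mathbf 1_{B_j^2}
-\sum_{i\in J\setminus\{j\}}\big(\mathbf 1_{Y_{ij}^1}+\mathbf 1_{Y_{ij}^2}\big)
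+(2|J|-4)\,\mathbf 1_{D_j},\\
d_j&\defeq w+\mathbf 1_{P_j^1}+\mathbf 1_{P_j^2}.
\end{align*}
The coefficients in $\beta_j$ sum to zero, so $\beta_j(0)=0$. Thus $\beta_j$ is nonzero only on lines owned by $j$, and $\beta$ is disjoint.

We check that $f-\beta-d$ is disjoint. Its $j$-th component is zero for $j\notin J$. For $j\in J$, it equals
\[
2\cdot\mathbf 1_0-\mathbf 1_{P_j^1}-\mathbf 1_{P_j^2}-\beta_j .
\]
This function vanishes at $0$. It is supported in the union of the sets $\overline S$ for $S\in\{P_j^1,P_j^2,B_j^1,B_j^2,D_j\}$. The lines $B_j^e$ and $D_j$ are distinct and lie in no user's plane. So if two components $i\ne j$ are both nonzero at $z$, then $z$ is on a collision line of $i$ and $j$. By symmetry, suppose that this line is $Y_{ij}^e$. Then the $j$-th component at $z$ is $-1+1=0$, a contradiction.

To obtain (c), it now suffices to write $d$ as a sum of at most $2k^2$ tuples $g\ind\ell$ satisfying (a) and (b).

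\emph{Step 3: passing through two marked lines.}
Fix distinct $i,j\in J$ and $e\in\{1,2\}$, and abbreviate $Y=Y_{ij}^e$, $B=B_j^e$ and $\Pi=\Pi_{ij}^e$. There are at most $2k^2+k\le q$ marked lines. So we can choose a plane $G$ whose only marked line is $Y$, and a plane $G'$ whose only marked line is $B$. Then $G\cap\Pi=Y$ and $G'\cap\Pi=B$. Define a tuple $g$ by
\[
g_i\defeq\mathbf 1_\Pi,\qquad g_j\defeq\mathbf 1_G-\mathbf 1_{G'},
\]
with all other components zero. We check that at each $z$, at most one component of $\beta+g$ is nonzero.
\begin{itemize}
\item If $z=0$, then $\beta(z)=0$ and $g_j(z)=0$.
\item If $z$ is on $Y$, then $\beta_j(z)+g_j(z)=-1+1=0$. If $z$ is on $B$, then $\beta_j(z)+g_j(z)=1-1=0$. In both cases only the $i$-th component can be nonzero.
\item If $z$ is on another marked line, then $g(z)=0$ by \eqref{eq:pi} and the choice of $G,G'$. We already know that $\beta$ is disjoint.
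\item Otherwise $\beta(z)=0$, and $g_i(z)g_j(z)=\mathbf 1_Y(z)-\mathbf 1_B(z)=0$.
\end{itemize}
This gives at most $2k(k-1)$ tuples, one for each $(i,j,e)$. Let $\sigma$ be their sum.

\emph{Step 4: the remainder.}
We show that $d_i-\sigma_i$ vanishes on every marked line $L$ owned by a user $j\ne i$. If $i\notin J$, then $\sigma_i=0$, and $d_i=f_i$ involves only planes $F_s\ne F$. These contain no marked line.

Suppose that $i\in J$. By Step 1, the value of $d_i$ on $L$ is $1$ if
\[
L\in\{Y_{ij}^1,\,Y_{ij}^2,\,B_j^1,\,B_j^2\},
\]
and is $0$ otherwise. The function $\sigma_i$ has two kinds of terms. Those of the form $\mathbf 1_G-\mathbf 1_{G'}$ vanish on $L$, since their marked lines are owned by $i$. The others are $\mathbf 1_{\Pi_{ij'}^e}$, once for each $j'\in J\setminus\{i\}$ and $e\in\{1,2\}$. By \eqref{eq:pi}, their sum on $L$ is $1$ for the same four lines, and is $0$ otherwise.

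For each $i\in[k]$, take one more tuple $g$, with $g_i=d_i-\sigma_i$ and all other components zero. We have shown that $g_i$ vanishes on the support of $\beta_j$ for all $j\ne i$, so $\beta+g$ is disjoint. Together with the tuples of Step 3, we have at most $2k^2$ tuples. They satisfy (a) and (b), and their sum is $d$.
\end{proof}

The two extra dimensions let us combine these tuples.

\begin{claim}\label{cl:layers}
For every central tuple $f$, there are functions $v_1,\dots,v_k$ on $X$, each a linear combination of functions $\mathbf 1_S$ with $S$ admissible, such that the tuple
\[
\big(\mathbf 1_0(y)f_j(z)-v_j(y,z)\big)_{j\in[k]}
\]
is disjoint.
\end{claim}
\begin{proof}
Take the tuples from Claim~\ref{cl:moves}, and set
\[
v_j(y,z)\defeq\beta_j(z)+\sum_{\ell=1}^m\mathbf 1_{L_\ell}(y)\,g_j\ind\ell(z).
\]
This has the required form by (a). Fix $y$, and view the tuple in the claim as a tuple of functions of $z$. It equals $f-\beta-\sum_\ell g\ind\ell$ if $y=0$. It equals $-(\beta+g\ind\ell)$ if $y$ is on $L_\ell$ for some $\ell\in[m]$. It equals $-\beta$ otherwise. Each of these is disjoint by (b) and (c).
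\end{proof}

\paragraph{Arbitrary requests.}
We now use the cells to separate requests at different positions.

\begin{claim}\label{cl:batch}
For all $(b_1,a_1),\dots,(b_k,a_k)\in X$, there are $v_1,\dots,v_k\in V$ such that $(u_{b_j,a_j}-v_j)_{j\in[k]}$ is disjoint.
\end{claim}
\begin{proof}
For $i<j$, consider the two rows of $b_i-b_j$ and the $2k+1$ row vectors $\lambda_s(a_i-a_j)$. There are $\binom k2(2k+3)\le2k^3$ such vectors. For each nonzero one $\rho$, the product $\rho h_\gamma$ is a nonzero polynomial in $\gamma$ of degree less than $M$. Since $q\ge3k^3M$, we can fix $\gamma$ such that, for all $i,j,s$,
\begin{equation}\label{eq:hash}
b_i\ne b_j\implies b_ih_\gamma\ne b_jh_\gamma,
\qquad
\lambda_sa_i\ne\lambda_sa_j\implies\lambda_sa_ih_\gamma\ne\lambda_sa_jh_\gamma.
\end{equation}
It suffices to work on each $\gamma$-cell $\Omega$ separately, using linear combinations of translates of functions $\mathbf 1_S$ with $S$ admissible. Multiplying these by the indicator of $\Omega$ and summing over the cells then gives elements of $V$.

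First suppose that $\Omega$ contains one of the requested positions, say $(b,a)$. We describe each $u_{b_j,a_j}$ on $\Omega$. If $b_j\ne b$, it vanishes there by \eqref{eq:hash}. If $(b_j,a_j)=(b,a)$, it is $\mathbf 1_0(y-b)u(z-a)$. In the remaining case, $b_j=b$ and $a_j\ne a$. Then $\lambda_sa_j=\lambda_sa$ for at most two values of $s$, and for these $\mathbf 1_{F_s}(z-a_j)=\mathbf 1_{F_s}(z-a)$. For every other $s$, the function $\mathbf 1_{F_s}(z-a_j)$ vanishes on $\Omega$ by \eqref{eq:hash}. Since there is such an $s$, the function $\mathbf 1_0(z-a_j)$ also vanishes on $\Omega$. Hence there is a central tuple $f$ such that
\[
u_{b_j,a_j}(y,z)=\mathbf 1_0(y-b)f_j(z-a)\qquad\text{for all $(y,z)\in\Omega$ and $j\in[k]$.}
\]
We use the functions from Claim~\ref{cl:layers}, translated by $(b,a)$.

Now suppose that $\Omega$ contains no requested position. Then $u_{b_j,a_j}(y,z)=\mathbf 1_0(y-b_j)w(z-a_j)$ on $\Omega$. If this vanishes identically on $\Omega$, take $v_j=0$. By \eqref{eq:hash}, the remaining indices $j$ all have the same value $b_j=b$. For these, take
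\[
v_j(y,z)=\mathbf 1_{L_j}(y-b)\,w(z-a_j).
\]
Within $\Omega$, the function $u_{b_j,a_j}-v_j$ can be nonzero only where $y-b$ is nonzero and on $L_j$. These sets are pairwise disjoint.
\end{proof}

If $\dim V\le n$, then Claims~\ref{cl:dim} and~\ref{cl:batch} and Lemma~\ref{lem:dual} give a linear $k$-batch code encoding $n$ symbols with redundancy $\dim V$. If $\dim V>n$, then storing $k$ copies of every symbol gives one with redundancy less than $k\dim V$. Since $q^{5(M-1)}<3n$, in both cases the redundancy is at most
\[
3k^3q^{2M+6}\le q^{2M+7}\le q^9(3n)^{2/5}=O\big(k^{27}n^{2/5}\log^9n\big).
\]
The last assertion of the theorem follows from $N\ge n$ and $\frac{26.5}{300}-\frac1{10}<-\frac1{100}$.
\end{proof}

\section{Proof of the lower bound}

\subsection{Sketch of the proof}

Suppose that $a,b,c$ have disjoint supports and decode the same symbol. Then $a-b$ and $a-c$ are dual codewords, and their coordinatewise product is $a^2$. Squaring coordinates can destroy linear independence, but taking $p$-th powers in characteristic $p$ cannot. So we use the coordinatewise identity $(a-b)^{p-1}(a-c)=a^p$. Following \cite{LW21,AG21}, we multiply $t$ such expressions, one for each of $t$ symbols, and count dimensions.

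\subsection{Full proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The map $C$ is injective, so the space $V$ of vectors orthogonal to its image has dimension $r$. For $a\in\F^N$, write $a(Z)=\sum_{s}a_sZ_s\in\F[Z_1,\dots,Z_N]$. Let $W$ be spanned by all products of $pt$ linear forms $v(Z)$ with $v\in V$. Expanding in a basis of $V$ shows that
\[
\dim W\le\binom{r+pt-1}{pt}.
\]
Let $\Psi$ be the linear map on polynomials that keeps the monomials whose exponents are all divisible by $p$ and deletes the others. If $f$ and $g$ involve disjoint sets of variables, then $\Psi(fg)=\Psi(f)\Psi(g)$.

Take any multiset $\{i_1,\dots,i_t\}$ of indices in $[n]$, and request each of its elements three times. Since $3t\le k$, we obtain $3t$ vectors $a\ind j,b\ind j,c\ind j$ with pairwise disjoint supports, where the three vectors with index $j$ decode $x_{i_j}$. Put
\[
f_j\defeq\big(a\ind j(Z)-b\ind j(Z)\big)^{p-1}\big(a\ind j(Z)-c\ind j(Z)\big).
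\]
Two vectors decoding the same symbol differ by an element of $V$, so $f_1\cdots f_t\in W$. The polynomial $f_j$ is homogeneous of degree $p$. By disjointness, its coefficient of $Z_s^p$ is
\[
\big(a\ind j_s-b\ind j_s\big)^{p-1}\big(a\ind j_s-c\ind j_s\big)=\big(a\ind j_s\big)^p .
\]
Hence $\Psi(f_j)=a\ind j(Z)^p$, because $\F$ has characteristic $p$. The $f_j$ involve disjoint sets of variables, so
\[
\Psi(f_1\cdots f_t)=\prod_{j=1}^ta\ind j(Z)^p.
\]
Now substitute for each $Z_s$ the linear form $C(x)_s$ in indeterminates $x_1,\dots,x_n$. The right side becomes the monomial $x_{i_1}^p\cdots x_{i_t}^p$. Thus a fixed linear map sends $W$ onto a space containing $\binom{n+t-1}t$ distinct monomials. This proves the first inequality.

For the second, note that $k$ disjoint vectors decoding $x_1$ are nonzero, and so are linearly independent. Their differences lie in $V$. Hence $N\ge k$ and $r\ge k-1\ge2t$, which gives $r+pt\le pr$. The first inequality now implies
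\[
\Big(\frac nt\Big)^t\le\Big(\frac{e(r+pt)}{pt}\Big)^{pt}\le\Big(\frac{er}{t}\Big)^{pt},
\]
so $r\ge t^{1-1/p}n^{1/p}/e$. If $n\ge N/2$, then $t\ge k/5$ gives $r\ge k^{1-1/p}N^{1/p}/(5e)$, and $5e<14$. If $n<N/2$, then $r>N/2\ge k^{1-1/p}N^{1/p}/2$.
\end{proof}

\section{Proof of the bound for PIR codes}

\subsection{Sketch of the proof}

The usual construction with redundancy $O(\sqrt n)$ rests on the following fact: if $z_1+\alpha z_2=0$ for two values of $\alpha$, then $z_1=z_2=0$. The same is true modulo the span of further vectors $z_3,\dots,z_p$. We weight the condition that $z_1+\alpha z_2$ lies in this span by the number of linear relations that witness it. The result is a sum of indicators of single linear relations, so we need only $O(n^{1/p})$ parity checks. A Fourier computation shows that there are enough independent information symbols.

\subsection{Full proof}

\begin{proof}[Proof of Theorem~\ref{thm:pir}]
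With $t=1$, the proof of Theorem~\ref{thm:lower} requests a single symbol three times. It therefore applies to PIR codes, and gives $n\le\binom{r+p-1}p\le r^p$.

For the upper bound, use Dirichlet's theorem on primes in arithmetic progressions to choose a prime $q\ge k$, different from $p$, that has multiplicative order $p-1$ modulo $p$. Let $\K=\F_q$, let $m=p-2$, and let $M\ge p$. The positions are the matrices $z\in X\defeq\K^{p\times M}$, with rows $z_1,\dots,z_p$. Let $V$ be spanned by the indicators of the sets $\{z:\lambda z=\rho\}$, for row vectors $\lambda\in\K^p$ and $\rho\in\K^M$. This space is invariant under translation, and $\dim V\le q^{p+M}$.

Define
\[
S(z)\defeq\spn(z_3,\dots,z_p),\qquad
R(z)\defeq\Big\{\mu\in\K^m:\sum_{i=1}^m\mu_iz_{i+2}=0\Big\},
\]
so that $|R(z)|\,|S(z)|=q^m$. For $\alpha\in\K$, define $\F$-valued functions
\[
f_\alpha(z)\defeq|R(z)|\cdot\mathbf 1\big[z_1+\alpha z_2\in S(z)\big],\qquad
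u(z)\defeq|R(z)|\cdot\mathbf 1\big[z_1,z_2\in S(z)\big].
\]
The value $f_\alpha(z)$ counts the $\mu\in\K^m$ with $z_1+\alpha z_2=\sum_i\mu_iz_{i+2}$, so $f_\alpha\in V$. If $u(z)\ne f_\alpha(z)$, then $z_1+\alpha z_2\in S(z)$, while $z_1$ and $z_2$ are not both in $S(z)$. For a given $z$, this happens for at most one $\alpha$. Hence $(u-f_\alpha)_{\alpha\in\K}$ is disjoint. Since $q\ge k$, the PIR hypothesis of Lemma~\ref{lem:dual} holds for the set $\mathcal U$ of all translates of $u$.

\begin{claim}\label{cl:fourier}
We have $\dim\spn\mathcal U\ge q^{pM}/2$.
\end{claim}
\begin{proof}
Extending $\F$ does not change this dimension, so assume that $\F$ contains a primitive $q$-th root of unity $\omega$. The characters of $X$ diagonalize the matrix of translates of $u$. So the dimension is the number of $\xi\in X$ for which
\[
\hat u(\xi)\defeq\sum_{z\in X}u(z)\,\omega^{\sum_{i}\langle\xi_i,z_i\rangle}\ne0.
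\]
Suppose that the rows $\xi_1,\dots,\xi_p$ are linearly independent, and let $T=\{\xi_1,\xi_2\}^\perp\le\K^M$. The character sum over $z_1,z_2\in S(z)$ is $|S(z)|^2$ if $S(z)\le T$, and is zero otherwise. Therefore
\begin{equation}\label{eq:hat}
\hat u(\xi)=q^{2m}\sum_{z_3,\dots,z_p\in T}|R(z)|^{-1}\,\omega^{\sum_{i\ge3}\langle\xi_i,z_i\rangle}.
\end{equation}
For any finite-dimensional space $R$ over $\K$, we have the classical identity in $\mathbb Z[\theta]$
\[
\theta^{\dim R}=\sum_{A\le R}\ \prod_{\ell=0}^{\dim A-1}(\theta-q^\ell).
\]
Indeed, for every $\theta=q^s$ it counts the linear maps $\K^s\to R$ according to their image $A$. Apply it with $\theta=q^{-1}\in\F$ to expand $|R(z)|^{-1}$ in \eqref{eq:hat}, and exchange the sums.

For a fixed $A\le\K^m$, the character is then summed over the subspace of those $(z_3,\dots,z_p)\in T^m$ with $A\le R(z)$. Suppose that $A\ne\K^m$, and choose a nonzero $\zeta\in A^\perp$. This subspace contains $(\zeta_1\tau,\dots,\zeta_m\tau)$ for every $\tau\in T$. By independence of the rows of $\xi$, the vector $\sum_i\zeta_i\xi_{i+2}$ is not orthogonal to $T$. So the character is nontrivial on the subspace, and its sum is zero. For $A=\K^m$, the subspace is $\{0\}$. Hence
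\[
\hat u(\xi)=q^{2m}\prod_{\ell=0}^{m-1}(q^{-1}-q^\ell)=q^{p-2}\prod_{\ell=1}^{p-2}(1-q^\ell).
\]
This is nonzero in $\F$, because $q$ has order $p-1$ modulo $p$. Finally, as $M\ge p$ and $q\ge3$, the fraction of matrices $\xi$ with independent rows is
\[
\prod_{i=0}^{p-1}(1-q^{i-M})\ge1-\sum_{j\ge1}3^{-j}=\frac12.\qedhere
\]
\end{proof}

Choose the least $M\ge p$ with $q^{pM}/2-q^{p+M}\ge n$. Then $q^M=O_{p,k}(n^{1/p})$. By Claim~\ref{cl:fourier} and Lemma~\ref{lem:dual}, there is a linear $k$-PIR code encoding $n$ symbols with redundancy at most $q^{p+M}=O_{p,k}(n^{1/p})$.
\end{proof}

\begin{thebibliography}{HPPVY21}

\bibitem[AG21]{AG21}
O.~Alrabiah and V.~Guruswami.
Revisiting a lower bound on the redundancy of linear batch codes.
Electronic Colloquium on Computational Complexity, 2021.

\bibitem[AY19]{AY19}
H.~Asi and E.~Yaakobi.
Nearly optimal constructions of PIR and batch codes.
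\emph{IEEE Transactions on Information Theory}, 65(2), 2019. arXiv:1701.07206.

\bibitem[FVY15]{FVY15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi.
PIR with low storage overhead: coding instead of replication.
arXiv:1505.06241, 2015.

\bibitem[HPPV20]{HPPV20}
L.~Holzbaur, R.~Polyanskaya, N.~Polyanskii, and I.~Vorobyev.
Lifted Reed--Solomon codes with application to batch codes.
arXiv:2001.11981, 2020.

\bibitem[HPPVY21]{HPPVY21}
L.~Holzbaur, R.~Polyanskaya, N.~Polyanskii, I.~Vorobyev, and E.~Yaakobi.
Lifted Reed--Solomon codes and lifted multiplicity codes.
arXiv:2110.02008, 2021.

\bibitem[IKOS04]{IKOS04}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai.
Batch codes and their applications.
In \emph{Proceedings of the 36th ACM Symposium on Theory of Computing}, 2004.

\bibitem[KE23]{KE23}
X.~Kong and O.~Elishco.
Bounds and constructions for generalized batch codes.
arXiv:2309.06806, 2023.

\bibitem[LW21]{LW21}
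R.~Li and M.~Wootters.
Improved batch code lower bounds.
arXiv:2106.02163, 2021.

\bibitem[PV19]{PV19}
N.~Polyanskii and I.~Vorobyev.
Constructions of batch codes via finite geometry.
arXiv:1901.06741, 2019.

\bibitem[RV16]{RV16}
S.~Rao and A.~Vardy.
Lower bound on the redundancy of PIR codes.
arXiv:1605.01869, 2016.

\bibitem[VY16]{VY16}
A.~Vardy and E.~Yaakobi.
Constructions of batch codes with near-optimal redundancy.
In \emph{IEEE International Symposium on Information Theory}, 2016.

\bibitem[Woo16]{Woo16}
M.~Wootters.
Linear codes with disjoint repair groups.
Manuscript, 2016.

\end{thebibliography}
\end{document}
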